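\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ch}{char}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
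\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[The Hasse principle for lines and rational curves]
{The Hasse principle for lines and rational curves\\ on del Pezzo surfaces over global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which Galois groups occur for del Pezzo surfaces that have a line over each completion of a global field $k$, but none over $k$? We show that the necessary condition coming from Chebotarev's theorem is sufficient, in every degree and characteristic, and that the counter-examples with any such group are Zariski dense. We also find all pairs $(d,e)$ for which a del Pezzo surface of degree $d$ can fail the Hasse principle for smooth rational curves of degree~$e$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A del Pezzo surface over a global field $k$ \emph{fails the Hasse principle for lines} if it acquires a line over each completion of $k$ without having one over $k$. Jahnel and Loughran \cite{JL15} proved that over a number field such surfaces exist precisely in the degrees $d=8,5,3,2$ and $1$.

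Behind their theorem lies a finer problem. For $d\leq 7$, the Galois action on the lines determines a subgroup $\Gamma$ of the Weyl group $W(\bE_{9-d})$ up to conjugacy, which we call the \emph{type} of the surface. Call $\Gamma$ \emph{admissible} if each of its elements fixes a line, but no line is fixed by all of $\Gamma$. By Chebotarev's theorem, the type of a counter-example is admissible. \emph{Does every admissible group come from a counter-example?}

The computer search in \cite{JL15} reports $2$, $3$, $60$ and $8742$ conjugacy classes of admissible groups for $d=5,3,2$ and $1$, respectively, and none for $d=7,6,4$. Over number fields, Jahnel and Loughran realise all the classes with $d\geq 3$. Their blow-up constructions account for $11$ classes in degree $2$ and $26$ in degree $1$, to which they add some minimal conic bundles. Our first result answers the question completely. We write $\mathcal{H}_{d,k}$ for the Hilbert scheme of anticanonically embedded del Pezzo surfaces of degree $d$ (see \S\ref{sec:dense}).

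\begin{theorem}\label{thm:main}
Let $k$ be a global field, let $1\leq d\leq 7$ and let $\Gamma$ be a subgroup of $W(\bE_{9-d})$. The following are equivalent.
\begin{enumerate}
\item[(a)] The group $\Gamma$ is admissible.
\item[(b)] Some del Pezzo surface of degree $d$ and type $\Gamma$ over $k$ fails the Hasse principle for lines.
\item[(c)] The surfaces as in \emph{(b)} are Zariski dense in $\mathcal{H}_{d,k}$.
\end{enumerate}
\end{theorem}

No characteristic is excluded. Part (c) refines the density theorem of \cite[\S4]{JL15}, which concerns the counter-examples of all types taken together.

Surfaces with prescribed Galois action have been studied by many authors. For instance, Elsenhans and Jahnel realised all types of cubic surfaces over $\QQ$ \cite{EJ15} and many types in degree $2$ \cite{EJ19}. Kaya, McKean, Streeter and Uppal \cite{KMSU25}, whose paper also surveys the subject, determined the possible numbers of lines and conic fibrations over global fields. For Theorem~\ref{thm:main} one must moreover control the decomposition group at every ramified place. Sonn's work \cite{Son08} provides such control for solvable groups, so the main difficulty lies with the non-solvable ones. For counter-examples to the related Hasse principle for bitangents of plane quartics, see \cite{IIOTU20}.

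Our second result extends the theorem of Jahnel and Loughran from lines to rational curves of any degree. An \emph{$e$-curve} on a del Pezzo surface $S$ is a smooth geometrically connected curve $D\subset S$ of genus $0$ with $-K_S\cdot D=e$.

\begin{theorem}\label{thm:curves}
Let $k$ be a global field, let $1\leq d\leq 9$ and let $e\geq 1$. Some del Pezzo surface of degree $d$ over $k$ fails the Hasse principle for $e$-curves if and only if one of the following holds.
\begin{enumerate}
\item $d=8$ and $e\equiv 2 \pmod 4$.
\item $d=6$ and $e$ is even.
\item $d=5$ and $e\in\{1,2,3,4,6\}$.
\item $d=4$ and $e\neq 1,3$.
\item $d\leq 3$.
\end{enumerate}
\end{theorem}

The lines of \cite{JL15} are the $3$-curves on twists of $\PP^2$, the $2$-curves on twists of $\PP^1\times\PP^1$, and the $1$-curves otherwise. These cases, and that of conics on cubic surfaces, are treated there over number fields. For $e\geq 2$ we determine the degrees of the counter-examples, but not the full list of their types.

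Let us describe the proof of Theorem~\ref{thm:main}, which involves no enumeration of subgroups. Anticanonical nodal cubics allow us to realise any homomorphism from the absolute Galois group of $k$ to the Weyl group. It then remains to find a $\Gamma$-extension of $k$ whose decomposition groups all fix lines. A variant of Shafarevich's theorem lets us discard normal subgroups of prime power order which have a proper supplement. By studying the root system $\bE_8$, we show that this reduces every admissible group to one of $1$, $A_5$, $S_5$, $A_6$ and $S_6$. The local conditions which survive are then met using pencils of binary quintics.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} constructs the field extensions and surfaces that we need. The equivalence of (a) and (b) in Theorem~\ref{thm:main} is proved in Section~\ref{sec:lines}, and part (c) in Section~\ref{sec:dense}. Theorem~\ref{thm:curves} is proved in Section~\ref{sec:curves}.

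\subsection*{Notation}
Throughout, $k$ is a global field with separable closure $k^s$, and $G_k=\Gal(k^s/k)$. For each place $v$ we fix a decomposition subgroup $G_v\subset G_k$. For a finite group $H$, an \emph{$H$-extension} is a continuous surjection $\varphi:G_k\to H$, and its \emph{decomposition groups} are the $\varphi(G_v)$. We write $H'$ for the derived subgroup of $H$, and $H^\infty$ for the last term of its derived series. Root systems are printed in bold, and $s_\alpha$ is the reflection in a root $\alpha$.

\section{Galois extensions and del Pezzo surfaces}\label{sec:prelim}

We first construct Galois extensions with restricted decomposition groups, and then surfaces with a given Galois action.

\subsection{Normal subgroups of prime power order}
We use the following form of Shafarevich's theorem \cite[Thm.~9.6.7]{NSW08}. It is stated there for certain finite quotients of free pro-$p$ operator groups, of which every $Q$ below is a quotient (see also \cite[\S2]{Son08}).

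\begin{theorem}[Shafarevich]\label{thm:Sha}
Let $\varphi$ be an $H$-extension and let $Q$ be a finite $p$-group with an action of $H$, where $p\neq\ch k$. Then $\varphi$ lifts to a $(Q\rtimes H)$-extension $\psi$ such that $\psi(G_v)\cap Q=1$ if $\varphi$ is ramified at $v$, and $\psi(G_v)$ is cyclic otherwise.
\end{theorem}

At a ramified place, $\psi(G_v)$ is isomorphic to $\varphi(G_v)$ but need not be conjugate to it, and this matters when counting fixed points. We remove this defect, along with the condition on $p$.

\begin{proposition}\label{prop:lift}
Let $\Gamma=NH$ be a finite group, where $N$ is a normal $p$-subgroup and $H$ is a subgroup. Let $\varphi$ be an $H$-extension. Then there is a $\Gamma$-extension $\rho$ such that each $\rho(G_v)$ is cyclic or conjugate to $\varphi(G_v)$.
\end{proposition}

The first half of the proof adapts Shafarevich's shrinking procedure, where the use of the Chevalley--Warning theorem is due to Sonn (see \cite[Prop.~2]{SW98}). For results related to the second half, see \cite{Har00}.

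\begin{proof}
Since $\Gamma$ is a quotient of $N\rtimes H$, we may assume that $\Gamma=N\rtimes H$. Let $\Sigma$ be the finite set of places at which $\varphi(G_v)$ is not cyclic.

Suppose that $p\neq\ch k$. Embed $N$ in a group of unipotent upper triangular $s\times s$ matrices over $\FF_p$, and choose $m>ps^3\,\#\Sigma\,\#H$. Let $Q$ be the group of maps $\FF_p^m\to N$ generated under pointwise multiplication by the maps
$$y\mapsto 1+y_i^{p-1}(n-1),\qquad 1\leq i\leq m,\ n\in N.$$
Such a map takes the value $n$ if $y_i\neq 0$ and the value $1$ otherwise. Hence $Q$ is a $p$-group on which $H$ acts pointwise, and evaluation at any $y\neq 0$ is an equivariant surjection $Q\to N$. For $q\in Q$, the entries of $q(y)-1$ are polynomials in $y$ of degree less than $ps$, with no constant term.

Take $\psi$ as in Theorem~\ref{thm:Sha}. The groups $\psi(G_v)$ with $v\in\Sigma$ have at most $\#\Sigma\,\#H$ elements $(q,h)$ in all. By Chevalley--Warning there is some $y\neq 0$ with $q(y)=1$ for each of them. Composing $\psi$ with evaluation at $y$ gives a $\Gamma$-extension which agrees with $\varphi$ on $G_v$ for $v\in\Sigma$, and whose other decomposition groups are cyclic.

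Now suppose that $p=\ch k$, so that $G_k$ and the $G_v$ have $p$-cohomological dimension at most $1$. For a subgroup $M\subset N$ which is normal in $\Gamma$, call a $\Gamma/M$-extension \emph{good} if its restriction to $G_v$ is conjugate to that of $\varphi$ for $v\in\Sigma$, and has cyclic image for $v\notin\Sigma$. By induction, starting at $M=N$, it suffices to lift a good $\Gamma/M$-extension $\psi$ to a good $\Gamma/M_1$-extension when $B=M/M_1$ is a minimal normal subgroup of $\Gamma/M_1$.

Choose any lift $\psi_1:G_k\to\Gamma/M_1$, and let $L$ be the fixed field of its kernel. Let $T$ consist of the places ramified in $L$, which include $\Sigma$, together with $\#B$ places which split completely in $L$. For $v\in T$, choose a lift $\psi_v$ of $\psi|_{G_v}$ as follows.
\begin{itemize}
\item For $v\in\Sigma$, take a conjugate of $\varphi|_{G_v}$.
\item At the other ramified places, take a lift with values in a cyclic subgroup mapping onto $\psi(G_v)$. It exists as $H^2(k_v,\FF_p)=0$.
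\item At the split places, take unramified homomorphisms whose Frobenius elements run through $B$.
\end{itemize}
Write $\psi_v=c_v\psi_1$ with $c_v$ a cocycle with values in $B$, and fix a place $v_0\notin T$ which splits completely in $L$. We claim that some class in $H^1(k,B)$ restricts to $[c_v]$ for $v\in T$, is unramified outside $T\cup\{v_0\}$, and has cyclic image at $v_0$. If $c$ represents it, then $c\psi_1$ is surjective and good.

Put $R=\FF_p[\Gal(L/k)]$. As $B$ is a simple $R$-module, there is a surjection $R\to B$, and each $[c_v]$ lifts to $H^1(k_v,R)$. Writing $\wp(x)=x^p-x$, Shapiro's lemma gives
$$H^1(k,R)=L/\wp(L),\qquad H^1(k_v,R)=\prod_{w\mid v}L_w/\wp(L_w).$$
Fix $w_0\mid v_0$. The subgroups $\wp(L_w)$ are open. So strong approximation provides $x\in L$ which has the required classes above $T$, has trivial class at the places $w\neq w_0$ above $v_0$, and is integral away from $T\cup\{v_0\}$. At $v_0$ its class is a homomorphism into a one-dimensional subspace of $R$. The image of $x$ in $H^1(k,B)$ proves the claim.
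\end{proof}

The following standard fact supplies suitable subgroups $N$.

\begin{lemma}\label{lem:supplement}
Let $G=CH$ be a finite group, with $C$ solvable and normal and $H$ a proper subgroup. Then $G=NG_1$, with $N$ normal of prime power order and $G_1$ a proper subgroup.
\end{lemma}
\begin{proof}
The Frattini subgroup $F$ of $G$ does not contain $C$, so $G/F$ has a non-trivial normal $p$-subgroup $X/F$ for some $p$. Let $N$ be a Sylow $p$-subgroup of $X$. Then $G=X\,\mathrm{N}_G(N)=F\,\mathrm{N}_G(N)$, so $N$ is normal. Take for $G_1$ a maximal subgroup not containing $N$.
\end{proof}

By induction we recover the observation of Sonn \cite{Son08} used in \cite{JL15}.

\begin{corollary}\label{cor:solvable}
For each finite solvable group $\Gamma$, there is a $\Gamma$-extension with cyclic decomposition groups.
\end{corollary}

\subsection{Quintic and sextic extensions}
For $A_5$ we use rational functions whose ramification points are all triple, an idea of Mestre \cite{Mes90}.

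\begin{lemma}\label{lem:quintic}
Let $H=A_5$ or $S_5$. There is an $H$-extension each of whose decomposition groups is cyclic or stabilises a two-element subset of $\{1,\ldots,5\}$.
\end{lemma}
\begin{proof}
Let $Z\subset\PP^5_\ZZ$ be the closed set of binary quintics of the shape $L_1^2L_2^2L_3$, with the $L_i$ linear. It suffices to find a pencil $F_0+tF_1$ over $k$ which is disjoint from $Z$, has Galois group $H$ over $k(t)$, and is such that $F_0$ is a product of coprime forms of degrees $2$ and $3$ over $k$.

Indeed, the pencil remains disjoint from $Z$ modulo almost all $v$. For such $v$, the reduction of any member is separable or has a single multiple root, of multiplicity $2$ or $3$. In the first case its splitting field is unramified at $v$. In the second it has a quadratic factor over $k_v$, by Hensel's lemma. At the finitely many other places it has a quadratic factor once $t$ is close to $0$. We conclude by Hilbert's irreducibility theorem, which is compatible with approximation at finitely many places \cite[Lem.~3.4]{Gey78}.

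For $S_5$, let $F_0$ be a product of distinct linear forms. The cone over $Z_k$ with vertex $F_0$ has dimension at most $4$, and we take $F_1$ outside it with Galois group~$S_5$.

For $A_5$, we take the pencil of fibres of the following function $f$ over the prime field $k_0$, with $F_0$ the fibre over $\infty$. We denote the denominator of $f$ by $Q$.
$$\begin{array}{c|c|c}
\ch k & f & Q^2f' \\ \hline
0\text{ or }>5 & x^3(x^2+75)/(x^2+3) & 3(x^3+15x)^2\\
5 & x^3+3x^2+(x+2)/(x^2+3) & 3(x^3+x^2+1)^2\\
3 & x^3(x^2-1)/(x^2+1) & x^4\\
2 & x^3+x/(x^2+x+1) & (x^3+x^2+1)^2
\end{array}$$
Every ramification point has index $3$. In characteristic $2$ one uses here that the second Hasse derivative of $f$ is $(x^3+x^2+1)(x+1)^4/Q^3$. So the pencil is disjoint from $Z$.

If $\ch k\neq 3$, the geometric monodromy group is transitive and generated by $3$-cycles, hence is $A_5$. Over the completion at $\infty$, the cover is the union of a totally ramified cubic extension and the zero scheme of $Q$. Both have discriminant algebra given by $x^2+x+1$. Hence the decomposition group of this rational place consists of even permutations, and the Galois group over $k_0(t)$ is also $A_5$. If $\ch k=3$, then $x^3(x^2-1)-t(x^2+1)$ has discriminant $t^4$, and its geometric Galois group has order divisible by $15$. So again both groups are $A_5$. In all cases the Galois group over $k(t)$ is therefore $A_5$.
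\end{proof}

\begin{lemma}\label{lem:sextic}
The groups $A_6$ and $S_6$ are Galois groups over $k$.
\end{lemma}
\begin{proof}
For $S_6$ this is Hilbert's theorem. Brink \cite{Bri04} proved that $A_n$ is a Galois group over every Hilbertian field of characteristic not $2$. In characteristic $2$, consider the function
$$f=x^3+x+x^{-2}+x^{-1}+(x+1)^{-1}\in\FF_2(x),\qquad f'=\frac{(x^3+x+1)^2}{x^2(x+1)^2}.$$
It has poles of orders $3,2$ and $1$. At a root $\theta$ of $x^3+x+1$ the second Hasse derivative $x+x^{-4}+x^{-3}+(x+1)^{-3}$ vanishes, and $f(\theta)=\theta^2+1$. Thus there are three finite branch points, with inertia generated by $3$-cycles. The inertia group at $\infty$ is generated by a $3$-cycle and a transposition. A transitive group with such generators is $S_6$.

By Riemann--Hurwitz the different exponent at the double pole is $2$. So the quadratic subcover of the Galois closure is ramified at one point, with different exponent $2$. It therefore has genus $0$, and is isomorphic to $\PP^1_{\FF_2}$. We obtain a geometrically connected $A_6$-cover of $\PP^1_{\FF_2}$, and apply Hilbert's theorem over $k$.
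\end{proof}

\subsection{Del Pezzo surfaces}\label{sec:dP}
We refer to \cite{Man86} for the basic theory. Let $d\leq 7$ and $r=9-d$. Let $\Lambda_r$ be the lattice with orthogonal basis $h,l_1,\ldots,l_r$, where $h^2=1$ and $l_i^2=-1$, and put $K=-3h+\sum l_i$. The \emph{roots} are the classes $\alpha$ with $\alpha^2=-2$ and $K\cdot\alpha=0$, and the \emph{lines} are the classes $l$ with $l^2=K\cdot l=-1$. The isometries fixing $K$ form the group $W(\bE_r)$.

A del Pezzo surface $S$ of degree $d$ splits over $k^s$ \cite{Coo88}. A \emph{marking} is an isometry $\Lambda_r\to\Pic S_{k^s}$ sending $K$ to $K_S$. It expresses the Galois action as a homomorphism $\rho:G_k\to W(\bE_r)$. The surface has a line over $k$, or over $k_v$, exactly when $\rho(G_k)$, or $\rho(G_v)$, fixes a line of $\Lambda_r$.

The next construction descends the classical description of rational surfaces with a nodal anticanonical curve by their periods \cite{Loo81}. The same parameters underlie the arithmetic families of Kumar and Shioda \cite{KS13}.

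\begin{proposition}\label{prop:surface}
Each continuous homomorphism $\rho:G_k\to W(\bE_r)$ comes from a marked del Pezzo surface over $k$ with a rational point.
\end{proposition}
\begin{proof}
Let $C$ be the nodal curve obtained from $\PP^1_k$ by identifying $0$ and $\infty$. Then $\Pic C_{k^s}=\ZZ\times k^{s*}$, with the smooth point $x$ having class $(1,x)$. Let $T$ be the $k$-torus with character group $\Lambda_r$, on which $G_k$ acts through $\rho$. Let $T^\circ\subset T$ be the open set of those $\chi$ with $\chi(\alpha)\neq 1$ for all roots $\alpha$. For $\chi\in T^\circ(k^s)$, define $\tilde\chi:\Lambda_r\to\Pic C_{k^s}$ by $\tilde\chi(D)=(-K\cdot D,\chi(D))$.

Embed $C_{k^s}$ in $\PP^2$ by the class $\tilde\chi(h)$ of degree $3$. The points $\chi(l_i)$ are in general position. Indeed, if two were equal, three were collinear, six were on a conic, or eight were on a cubic singular at one of them, then $\chi$ would be trivial on the corresponding root. Blowing them up gives a del Pezzo surface $S_\chi$, a marking $\mu$, and an isomorphism $\iota$ of $C_{k^s}$ onto an anticanonical curve, with $\iota^*\mu=\tilde\chi$.

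Any triple with these properties is uniquely isomorphic to $(S_\chi,\mu,\iota)$. For contracting the lines $\mu(l_i)$ recovers the embedding of $C_{k^s}$ by $\tilde\chi(h)$ and the points $\chi(l_i)$, and an automorphism of $\PP^2$ fixing a cubic pointwise is trivial.

Tori are unirational \cite[\S18]{Bor91}, so $T^\circ(k)$ is Zariski dense in $T$. Take $\chi\in T^\circ(k)$, so that $\sigma\circ\chi=\chi\circ\rho(\sigma)$ for $\sigma\in G_k$. The $\sigma$-conjugate of $(S_\chi,\mu,\iota)$ is then uniquely isomorphic to $(S_\chi,\mu\circ\rho(\sigma),\iota)$. By uniqueness these isomorphisms form a descent datum, which is effective as $S_\chi$ is projective. The resulting surface over $k$ has Galois action $\rho$ and contains $C$.
\end{proof}

\section{The Galois groups of counter-examples}\label{sec:lines}

In this section we show that (a) and (b) of Theorem~\ref{thm:main} are equivalent.

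\subsection{Proof strategy}
Every cyclic subgroup of a Galois group over $k$ is conjugate to a decomposition group, so (b) implies (a). Call a subgroup $G\subset W(\bE_r)$ \emph{realisable} if there is a $G$-extension each of whose decomposition groups fixes a line. By Proposition~\ref{prop:surface}, the converse amounts to the following.

\begin{proposition}\label{prop:realisable}
Every admissible group is realisable.
\end{proposition}

For solvable groups this is Corollary~\ref{cor:solvable}. In general, Proposition~\ref{prop:lift} gives a reduction step.

\begin{lemma}\label{lem:step}
Suppose that every element of $G=NH$ fixes a line, where $N$ is normal of prime power order. If $H$ is realisable, then so is $G$. \qed
\end{lemma}

We shall first restrict the structure of a non-solvable admissible group, and then apply this step until Lemmas~\ref{lem:quintic} and \ref{lem:sextic} can be used.

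\subsection{The root system \texorpdfstring{$\bE_8$}{E8}}
We treat all degrees inside $W=W(\bE_8)$, using the inclusion $\Lambda_r\subset\Lambda_8$. Let $V$ be the rational span of the roots of $\Lambda_8$, with the sign of the form changed so that roots have norm $(\alpha,\alpha)=2$. In this section we identify a line $l$ of $\Lambda_r$ with the root $l+K$, where $K$ is the canonical class of $\Lambda_8$. For $d=1$ every root is a line. For $d=2$ the lines are the roots $\beta$ with $(\beta,\alpha_0)=1$, where $\alpha_0=l_8+K$ is fixed by $W(\bE_7)$.

We shall use the following elementary facts.
\begin{enumerate}
\item[(R1)] An element of $W(\bE_r)$ which fixes a line $l$ fixes a subsystem $\bA_d$ pointwise, namely that spanned by $l+K,\,l_{r+1}+K,\ldots,l_8+K$.

\item[(R2)] In one standard model, the roots are $u_i-u_j$ and $\pm\beta_I$, where $u_1,\ldots,u_9$ are orthonormal, $\#I=3$ and $\beta_I=\sum_{i\in I}u_i-\frac13\sum_{i=1}^9u_i$. A permutation in $S_9\subset W$ fixes a root if and only if it has two fixed points or stabilises a three-element set.

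\item[(R3)] In another, the roots are $\pm\epsilon_i\pm\epsilon_j$ and $\frac12(\pm\epsilon_1\pm\cdots\pm\epsilon_8)$, the latter with an even number of minus signs. We write $m^+$ or $m^-$ for an $m$-cycle of a signed permutation, according to the product of its signs. A signed permutation fixes no root if it has a negative cycle, no cycle $2^+$, and at most one cycle $1^+$.

\item[(R4)] For $n=5,6,7$, let $Y=\bA_{n-1}$ consist of the $u_i-u_j$ with $i,j\leq n$. The roots orthogonal to $Y$ form a system $Y^\perp$ of type $\bA_4$, $\bA_2+\bA_1$, $\bA_1$, respectively. The stabiliser of $Y$ in $W$ is $S_n\times W(Y^\perp)\times\{\pm1\}$.

\item[(R5)] In the setting of (R4), let $w=(1\,2\cdots m)$ with $m$ even and $4\leq m<n$. If the projection of a root to the span of $Y$ is negated by $w$, then it is zero. Indeed, it equals $\lambda(u_1-u_2+\cdots-u_m)$. Pairing with $u_1-u_n$ shows that $\lambda\in\ZZ$, whereas $m\lambda^2\leq 2$.
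\end{enumerate}

For a subgroup $P\subset W$, let $V_P$ be the orthogonal complement of the fixed space $V^P$, and let $Y(P)$ be the set of roots in $V_P$. By \cite[\S1.12]{Hum90}, the system $Y(P)$ is parabolic and $P\subset W(Y(P))$. In particular $Y(P)$ spans $V_P$, and $P$ acts faithfully on $V_P$ with no non-zero fixed vector. Isomorphic parabolic subsystems of $\bE_8$ are conjugate, so we may put $Y(P)$ in standard position.

We also need three facts from the Atlas \cite{Atlas}.
\begin{enumerate}
\item[(A1)] A non-abelian simple subgroup of $W$ embeds in $W'/\{\pm1\}=\mathrm{O}_8^+(2)$. By the lists of maximal subgroups it is one of the following, where we record the degrees at most $8$ of the non-trivial irreducible representations over $\QQ$. (The group $\mathrm{O}_8^+(2)$ itself has none.)
$$\begin{array}{c|c|c|c|c}
A_5&A_6&\PSU_4(2)&\PSL_2(7)&\PSL_2(8)\\ \hline
4,5,6&5&6&6,7,8&7,8
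\end{array}$$
$$\begin{array}{c|c|c|c|c}
A_7&A_8&A_9&\PSU_3(3)&\Sp_6(2)\\ \hline
6&7&8&7&7
\end{array}$$
Only the first three have order prime to $7$.

\item[(A2)] The non-solvable maximal subgroups of $W(\bE_6)'\cong\PSU_4(2)$ are the stabilisers of a line and of a double-six. So each proper perfect subgroup lies in some $W(\bD_5)$ or $W(\bA_5)$.

\item[(A3)] The outer automorphism groups of $\PSL_2(8)$ and $\Sp_6(2)$ have odd order. If $P$ is $\PSL_2(7)$, $A_8$ or $\PSU_3(3)$, then $P$ has index $2$ in $\Aut P$, and $\Aut P$ has a subgroup $\PGL_2(7)$ which is not contained in $P$.
\end{enumerate}

\subsection{Non-solvable admissible groups}

\begin{proposition}\label{prop:structure}
Let $\Gamma$ be a non-solvable admissible group. Then $\Gamma=NG$, where $N$ is a normal subgroup of order $1$ or $16$, and $G$ is a subgroup such that $Y(G^\infty)$ has type $\bA_4$ or $\bA_5$.
\end{proposition}

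We first set up the proof. Put $P=\Gamma^\infty$ and $Y=Y(P)$, so that $\Gamma$ preserves $V^P$, $V_P$ and $Y$. Let $p$ be the largest prime dividing $\#\Gamma$. Since $\#W=2^{14}3^55^27$, Burnside's theorem gives $p=5$ or $7$.

The group $W(\bA_4)\times W(\bA_4)$ contains a Sylow $5$-subgroup of $W$, whose elements outside the two factors fix no non-zero vector. Hence $25\nmid\#\Gamma$. A Sylow $p$-subgroup of $\Gamma$ is thus generated by an element $g$ conjugate to a $p$-cycle in $S_9$. The space $V_g=V_{\langle g\rangle}$ is an irreducible $\QQ[g]$-module of dimension $p-1$. If $p=7$, then $g$ fixes a single pair of roots $\pm\alpha$, and by (R4)
\begin{equation}\label{eqn:normaliser}
\mathrm{N}_W(\langle g\rangle)=\AGL_1(7)\times\langle s_\alpha\rangle\times\{\pm1\}.
\end{equation}

Every non-solvable normal subgroup $M$ of $\Gamma$ contains $g$. Otherwise Burnside's theorem gives $p=7$ and $5\mid\#M$. Then $g$ normalises a Sylow $5$-subgroup of $M$, hence centralises it, contrary to \eqref{eqn:normaliser}. Moreover the quotient of $\Gamma$ by the normal closure of $g$ is solvable, by Burnside's theorem if $p=5$, and by the Frattini argument and \eqref{eqn:normaliser} if $p=7$. Therefore $P$ is generated by the conjugates of $\langle g\rangle$. These are conjugate under $P$, so the $P$-translates of $V_g$ span $V_P$.

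It follows that $g$ acts non-trivially on each irreducible summand of the $\QQ[P]$-module $V_P$. Each summand then contains $V_g$. Hence $V_P$ is irreducible, and so is the root system $Y$.

\begin{lemma}\label{lem:trichotomy}
One of the following holds.
\begin{enumerate}
\item The group $P$ is simple.
\item We have $Y=\bD_6$, and some element of $P$ acts as $-1$ on $V_P$.
\item We have $\dim V_P=p$. The group $\Gamma$ acts by signed permutations of a basis of $V_P$, with $g$ permuting the axes cyclically, and a non-trivial normal subgroup $M\subset P$ of $\Gamma$ acts diagonally.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M\subset P$ be a minimal normal subgroup of $\Gamma$. If $M$ is non-abelian, then it contains $g$, so $M=P$. It is simple since $p^2\nmid\#M$. So assume that $M$ is an elementary abelian $q$-group. Here $q\neq p$, as $\langle g\rangle$ is not normal.

Suppose that $g$ centralises $M$, so that $M$ is central in $P$. Let $1\neq z\in M$. Then $z$ acts on $V_g$ as a $q$-th root of unity in $\QQ(\zeta_p)$, hence as a sign. It acts by the same sign on all $P$-translates of $V_g$, so it acts as $-1$ on $V_P$. Thus $-1\in W(Y)$. The rank of $Y$ is even as $P$ is perfect, and is not $8$ as $z$ fixes a root. Since $p$ divides $\#W(Y)$, we have $Y=\bD_6$.

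Otherwise $g$ has an orbit of length $p$ on the characters of $M$ occurring in $V\otimes\mathbb{C}$. As $2p>8$, these characters have multiplicity one and the orbit is stable under complex conjugation. One of them is therefore real, so $q=2$. Their $\Gamma$-orbit gives $n$ one-dimensional subspaces of $V$, where $p\leq n\leq 8$. The span of these axes contains $V_g$ and has no non-zero vector fixed by $M$, so it equals $V_P$. Hence $\Gamma$ acts by signed permutations, and $M$ by diagonal matrices of determinant $1$. By minimality, $M$ does not contain the matrix $-1$.

If $n=8$, a Sylow $2$-subgroup of $\Gamma$ is transitive on the axes and centralises a non-trivial element of $M$, which must be $-1$. If $n=6$, then $\Gamma$ is $2$-transitive on the axes. So $M$ contains all diagonal sign matrices with two entries $-1$, or all those with four, and again $-1\in M$. Finally $n=7$ forces $p=7$. Thus $n=p$.
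\end{proof}

\begin{lemma}\label{lem:seven}
We have $p=5$.
\end{lemma}
\begin{proof}
Suppose that $p=7$. Then $d=1$ by (R1), and $Y$ is one of $\bE_8$, $\bA_7$, $\bD_7$, $\bA_6$ and $\bE_7$. We exclude these in turn.

Let $Y=\bE_8$. By Lemma~\ref{lem:trichotomy} and (A1), the group $P$ is $A_9$, $\PSL_2(8)$ or $\PSL_2(7)$. In the first two cases $V\oplus\QQ$ is the permutation representation on $9$ points, and a $9$-cycle fixes no non-zero vector of $V$. In the last case, an element of order $3$ normalising $\langle g\rangle$ has trace $-1$ on $V$. But by \eqref{eqn:normaliser} it is a product of two $3$-cycles in $S_9$, and has trace $2$.

Let $Y=\bA_7$. Then $P\subset S_8$ is perfect and $2$-transitive, so is $\PSL_2(7)$, $\AGL_3(2)$ or $A_8$. Each contains a product of two disjoint $4$-cycles, which fixes no root by~(R2).

Let $Y=\bD_7$. The image of $P$ in $S_7$ is $\PSL_2(7)$ or $A_7$, and contains a permutation of cycle type $(3,3,1)$. If the kernel is non-trivial, then by transitivity it contains an element negating any given one of the seven axes. So $P$ has an element of type $3^+3^-1^-1^+$. If the kernel is trivial, then the stabiliser of an axis acts non-trivially on it, since $P$ has no fixed vector in $V_P$. Hence $P=\PSL_2(7)$, and the stabiliser $S_4$ acts by its sign character. An element of order $4$ then has type $4^+2^-1^-1^+$. By (R3), neither type fixes a root.

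In the two remaining cases, $\pm\alpha$ are the roots in $V^P$. As $\Gamma$ fixes no root, some $\gamma\in\Gamma$ negates $\alpha$. No such element commutes with $g$, for otherwise $\Gamma$ would contain $gs_\alpha$ or $-g$, which fix no root. By the Frattini argument, we may choose $\gamma$ to normalise $\langle g\rangle$ and to have $2$-power order. By \eqref{eqn:normaliser} we then have $\gamma=ts_\alpha$ or $\gamma=-t$, where $t\in S_7$ is an involution inverting $g$. In particular $t$ is odd. Also $\gamma$ induces an outer automorphism of $P$, since no element of $P\gamma$ commutes with~$g$.

Let $Y=\bA_6$. As $\PSL_2(7)$ is its own normaliser in $S_7$, we have $P=A_7$. Then $P\gamma$ contains $(12345)(67)(89)$ or $-(1234)$. These fix no root, by (R2) and (R5).

Let $Y=\bE_7$. In case (3) of Lemma~\ref{lem:trichotomy}, the group $\Gamma$ induces on the axes a non-solvable group containing a $7$-cycle and an odd permutation, that is, $S_7$. So $\#M=2^6$, and $P$ has index at most $9$ in $W(\bE_7)'\cong\Sp_6(2)$. This simple group has order greater than $9!$, so it equals $P$, which is absurd. Hence $P$ is simple.

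By (A1) and (A3), the group $P\langle\gamma\rangle$ has a subgroup $\PGL_2(7)$ which does not fix $\alpha$. This subgroup is again admissible, so we may replace $\Gamma$ by it. We still have $Y=\bE_7$, the other cases having been excluded. Let $1\oplus\pi$ be the permutation representation of $\Gamma$ on $\PP^1(\FF_7)$, and let $\varepsilon=\det\pi$ be its sign character. Then
$$V\cong\varepsilon\oplus\pi\qquad\text{or}\qquad V\cong\varepsilon\oplus(\varepsilon\otimes\pi).$$
In the first case an $8$-cycle fixes no non-zero vector. In the second case $\det V=\varepsilon$. An element of order $6$ normalising $\langle g\rangle$ then negates $\alpha$ and has determinant $-1$. By \eqref{eqn:normaliser} it is $-w$ for a $6$-cycle $w\in S_7$, and it fixes no root by (R5).
\end{proof}

\begin{lemma}\label{lem:rank6}
The system $Y$ is neither $\bE_6$ nor $\bD_6$.
\end{lemma}
\begin{proof}
In both cases $V^P$ is a plane. Suppose that each element of $\Gamma$ fixes a non-zero vector in it. Then $\Gamma$ induces no non-trivial rotation, so acts on $V^P$ through a group of order at most $2$. Hence if each element of $\Gamma$ fixes a line (respectively a root) lying in $V^P$, then so does $\Gamma$.

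Let $Y=\bE_6$. Then $P=W(\bE_6)'$ by (A2). The four cosets of $P$ in $\Aut(\bE_6)=\pm W(\bE_6)$ are represented by
$$w(\bE_6),\qquad -1,\qquad w(2\bA_2+\bA_1),\qquad -w(\bA_3),$$
where $w(X)$ is a Coxeter element of a parabolic subsystem $X$. The first two fix no non-zero vector of $V_P$. The fixed spaces of the last two are spanned by vectors of norms $6$ and $4$, respectively. The non-zero projections to $V_P$ of the roots of $\bE_8$ have norm $4/3$ or $2$, so are not rational multiples of these vectors. Thus each coset $P\gamma\subset\Gamma$ has an element whose fixed roots all lie in $V^P$. So each $\gamma$ fixes a line in $V^P$. Then $\Gamma$ fixes a line, a contradiction.

Let $Y=\bD_6$, on the first six coordinates in (R3). The roots in $V^P$ are $\pm\epsilon_7\pm\epsilon_8$, and $\Gamma$ acts by signed permutations. The image of $P$ in $S_6$ is perfect and transitive, hence is $\PSL_2(5)$ or $A_6$. The image of $\Gamma$ lies in its normaliser $\PGL_2(5)$ or $S_6$. So each coset $P\gamma$ has an element of cycle type $(3,3)$ or $(6)$ on the first six axes. A root fixed by this element lies in $V^P$ or is half-integral. Projecting it to $V^P$, we see that $\gamma$ fixes a root in $V^P$. Hence $\Gamma$ fixes a root, and $d\geq 2$.

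By (R1), each element of $P$ now fixes a system $\bA_2$. This excludes case (2) of Lemma~\ref{lem:trichotomy}, so $P$ is simple. The stabiliser of an axis in $V_P$ must act non-trivially on it. Hence $P=\PSL_2(5)$, with dihedral stabilisers, and an involution has type $2^+2^+1^-1^-1^+1^+$. Its fixed roots form a system $4\bA_1$, which contains no $\bA_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Suppose that $P$ is simple. By Lemma~\ref{lem:seven} and (A1), the rank of $Y$ is at most $6$. By Lemma~\ref{lem:rank6}, it is one of $\bA_4,\bA_5,\bA_6,\bD_5$. The case $\bA_6$ would make $P$ transitive on seven letters. In the case $\bD_5$ we would have $P\cong A_5$. The stabiliser $A_4$ of an axis would act trivially on it, giving a fixed vector in $V_P$. So we may take $N=1$ and $G=\Gamma$.

Otherwise we are in case (3) of Lemma~\ref{lem:trichotomy}, with $p=5$. As $g$ acts irreducibly on the group of the $16$ diagonal sign matrices of determinant $1$, this group is $M$. The group of all signed permutations is $M\rtimes(S_5\times\{\pm1\})$. Let $G$ be the inverse image in $\Gamma$ of $S_5\times\{\pm1\}$. Then $\Gamma=MG$, and $G^\infty\subset P$ is $A_5$ acting by permutation matrices. So $Y(G^\infty)$ has rank $4$, and is $\bA_4$.
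\end{proof}

\begin{remark}
For $d\geq 2$, Proposition~\ref{prop:structure} agrees with the non-solvable groups found in \cite{JL15}. For $d=1$ it appears to leave room for far fewer non-solvable classes than the $967$ implied by the figures in \cite[\S3.10]{JL15}. We have not repeated that computation, and none of its output is used here.
\end{remark}

\subsection{Proof of Proposition \ref{prop:realisable}}
By Proposition~\ref{prop:structure} and Lemma~\ref{lem:step}, it is enough to prove the following.

\begin{lemma}
Let $G\subset W(\bE_r)$ be a group each of whose elements fixes a line, and put $P=G^\infty$. Suppose that $Y=Y(P)$ is $\bA_{n-1}$, with $n=5$ or $6$. Then $G$ is realisable.
\end{lemma}
\begin{proof}
The group $P\subset S_n$ is perfect and transitive. So it is $A_5\subset S_5$, $\PSL_2(5)\subset S_6$ or $A_6\subset S_6$. Its normaliser $\tilde P$ in $S_n$ is $S_5$, $\PGL_2(5)\cong S_5$ or $S_6$, respectively. By (R4) we have $G\subset\tilde P\times Z$, where $Z=W(Y^\perp)\times\{\pm1\}$.

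If the image of $G$ in $\tilde P$ is $P$, put $H=P$. Otherwise choose $wc\in G$ with $w\in\tilde P\setminus P$ and $c\in Z$ of $2$-power order, and put $H=P\langle wc\rangle$. In both cases $G=(G\cap Z)H$, and $G\cap Z$ is normal and solvable. If $H\neq G$, Lemma~\ref{lem:supplement} gives $G=NG_1$ with $G_1$ proper. Since $P$ is simple, we have $G_1^\infty=P$, and we conclude by Lemma~\ref{lem:step} and induction on $\#G$. So assume that $G=H$. There are five cases.

\smallskip
\emph{Case 1: $G=A_5\subset S_5$.} A $5$-cycle has the same fixed space as $G$. So $G$ fixes a line, and any $A_5$-extension will do.

\smallskip
\emph{Case 2: $G=\PSL_2(5)\subset S_6$.} Under an isomorphism $G\cong A_5$, the stabiliser of a two-element set is a subgroup $S_3$. It has the same orbits on the six letters as its elements of order $3$, hence the same fixed space. So it fixes a line, and Lemma~\ref{lem:quintic} applies.

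\smallskip
\emph{Case 3: $G=A_6$.} By Lemma~\ref{lem:sextic} it suffices to show that $G$ fixes a line. This is clear for $d=1$. The roots fixed by $(123)(456)$ form a system $2\bA_2$, so $d\leq 2$ by (R1). For $d=2$ we have $\alpha_0\in Y^\perp=\bA_2+\bA_1$. Every root fixed by $(1234)(56)$ is orthogonal or proportional to $\beta_{\{7,8,9\}}$, which spans the component $\bA_1$. As this permutation fixes a line, $\alpha_0$ lies in the component $\bA_2$. That component then contains a line, and $G$ fixes it.

\smallskip
In the remaining cases $G\neq P$, and $wc\in G$ for every $w\in\tilde P\setminus P$.

\smallskip
\emph{Case 4: $c$ acts as $-1$ on $V_P$, or $n=6$.} If $c$ acts as $-1$, let $w$ be a $4$-cycle. Otherwise let $w$ be a $6$-cycle. Every root fixed by $wc$ lies in $Y^\perp$, by (R5) in the first case, and because $w$ has no fixed vector in $V_P$ in the second. So a line fixed by $wc$ is fixed by $G$ and by $c$. An element of order $4$ in $Z$ is plus or minus a $4$-cycle in $W(Y^\perp)=W(\bA_4)$, and fixes no root of $Y^\perp$. Hence $c^2=1$ and $G\cong\tilde P$. Any extension with this symmetric group will do.

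\smallskip
\emph{Case 5: $n=5$ and $c\in W(Y^\perp)\cong S_5$.} If $c$ had order $4$, then $(1234)c$ would be conjugate to $(1234)(6789)$, which fixes no root by (R2). So $c^2=1$ and $G\cong S_5$. The representation $V$ is the sum of the standard representation and of trivial and sign characters. Therefore $S_3\times S_2$ has the same fixed space as its element $(123)(45)$. It fixes a line, and Lemma~\ref{lem:quintic} applies.
\end{proof}

This proves Proposition~\ref{prop:realisable}, and with it the equivalence of (a) and (b). \qed

\section{Distribution of counter-examples}\label{sec:dense}

We now finish the proof of Theorem~\ref{thm:main}. Let $X_d$ be $\PP^d$ for $d\geq 3$, $\PP(1,1,1,2)$ for $d=2$, and $\PP(1,1,2,3)$ for $d=1$. As in \cite[\S4]{JL15}, the scheme $\mathcal{H}_{d,k}$ parametrises the anticanonically embedded del Pezzo surfaces of degree $d$ in $X_d$. Failure of the Hasse principle for lines depends only on the Galois action. So it remains to prove the following.

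\begin{proposition}
For each continuous $\rho:G_k\to W(\bE_r)$, the surfaces with Galois action $\rho$, for some marking, are Zariski dense in $\mathcal{H}_{d,k}$.
\end{proposition}
\begin{proof}
We first check that $r$ general points of $\PP^2_{\bar k}$ are smooth points of an irreducible nodal cubic. We may take $r=8$. The nodal cubics equipped with eight smooth points in general position form a variety of dimension $16$. So it suffices to show that its map to $(\PP^2)^8$ has finite fibres. A fibre consists of nodal members of the anticanonical pencil of a del Pezzo surface of degree $1$. The node of such a member is not the base point, as $K^2=1$. It is therefore a non-degenerate critical point of the map to $\PP^1$. Such points are isolated, in any characteristic, hence finite in number.

Let $Z$ be the closure of the set in the statement, and suppose that $Z\neq\mathcal{H}_{d,k}$. The graded automorphisms of the coordinate ring of $X_d$ form an open subset of an affine space. The $k$-points of this group are dense and preserve $Z$, so the whole group preserves $Z$. Hence whether a surface over $\bar k$ lies in $Z$ depends only on its isomorphism class. A family of del Pezzo surfaces can be anticanonically embedded locally on the base, so lying outside $Z$ is an open condition in families.

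In particular the blow-up of $r$ general points lies outside $Z$. By the first paragraph it is isomorphic to $S_\chi$ for some $\chi\in T^\circ(\bar k)$, in the notation of the proof of Proposition~\ref{prop:surface}. So $S_\chi$ lies outside $Z$ for all $\chi$ in a non-empty open subset of $T_{\bar k}$. This subset contains a point of $T^\circ(k)$. The corresponding surface over $k$ has Galois action $\rho$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Rational curves of arbitrary degree}\label{sec:curves}

In this section we prove Theorem~\ref{thm:curves}. We let $S$ be a del Pezzo surface of degree $d$ over $k$, and $\Gamma$ the image of $G_k$ in $\Aut(\Pic S_{k^s})$.

\subsection{Classes of rational curves}
An \emph{$e$-class} is the class of an $e$-curve on $S_{k^s}$. The $1$-classes are the lines. In the notation of \S\ref{sec:dP}, put $f_i=h-l_i$.

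\begin{lemma}\label{lem:classes}
Let $d\leq 7$ and $e\geq 2$. Up to the action of $W(\bE_r)$, the $e$-classes are
$$f_2+mf_1\quad(e=2m+2),\qquad h+mf_1\quad(e=2m+3),\qquad 2h\quad(e=6),$$
where $m\geq 0$.
\end{lemma}
\begin{proof}
This is classical. An $e$-curve $D$ has $D^2=e-2\geq 0$. Contract lines disjoint from $D$ for as long as possible. If the resulting surface had degree at most $7$, its cone of curves would be spanned by lines, so $D+K$ would be nef. But $(D+K)\cdot D=-2$. We thus reach $\PP^2$, its blow-up in a point, or $\PP^1\times\PP^1$, where the adjunction formula gives the list. Conversely, each listed class is the pull-back of a very ample class or of a ruling on one of these surfaces, so its general member is an $e$-curve.
\end{proof}

Recall the exact sequence
$$0\to\Pic S\to(\Pic S_{k^s})^{G_k}\xrightarrow{\ \delta\ }\Br k,$$
where $\delta=0$ if $S(k)\neq\emptyset$. For an invariant $e$-class $D$, the linear system $|D|$ is a Severi--Brauer variety of dimension $e-1$ with class $\pm\delta(D)$. In particular $e\,\delta(D)=0$. As $k$ is infinite, $S$ has an $e$-curve if and only if some invariant $e$-class $D$ has $\delta(D)=0$. The same holds over each $k_v$.

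We shall use the following consequences, together with the injectivity of the map $\Br k\to\bigoplus_v\Br k_v$.
\begin{enumerate}
\item[(C1)] If $S$ has $e$-curves everywhere locally, then each element of $\Gamma$ fixes an $e$-class. This follows from Chebotarev's theorem.

\item[(C2)] Suppose that a solvable subgroup of $W(\bE_r)$ fixes no $e$-class, whereas each of its elements fixes one. Then it is the type of a counter-example for $e$-curves. This follows from Corollary~\ref{cor:solvable} and Proposition~\ref{prop:surface}.

\item[(C3)] Let $e=2m+3\geq 5$. The lines orthogonal to $h+mf_1$ are $l_2,\ldots,l_r$, so its stabiliser fixes $h$, $l_1$ and $f_1$. If this class is invariant, then $\delta(h)=\delta(f_1)$ is killed by $3$ and by $2$. Hence $\delta(h+mf_1)=0$.
\end{enumerate}

\subsection{Degree \texorpdfstring{$9$}{9}}
There is at most one $e$-class for each $e$. It is invariant, so the Hasse principle holds.

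\subsection{Degree \texorpdfstring{$8$}{8}}\label{sec:8}
If $S_{k^s}$ is a blow-up of $\PP^2$, then $\Gamma=1$ and $\delta=0$ as in (C3), so the Hasse principle holds.

Otherwise let $f_1,f_2$ be the two rulings. Then $e=2m+2$, and the $e$-classes are $f_1+mf_2$ and $f_2+mf_1$. For $m=1$ there is a single class, so the Hasse principle holds. For $m\neq 1$, local solubility forces $\Gamma=1$ by (C1). Then $a=\delta(f_1)$ and $b=\delta(f_2)$ are killed by $2$. If $m$ is odd, both $e$-classes have obstruction $a+b$, and the Hasse principle holds.

If $m$ is even, the obstructions are $a$ and $b$. As in \cite[\S3.3]{JL15}, choose non-zero $a,b\in(\Br k)[2]$ which are ramified at disjoint sets of places. The product $X$ of the corresponding conics is a counter-example for every $e\equiv 2\pmod 4$.

\subsection{Degree \texorpdfstring{$7$}{7}}
The group $\Gamma$ is cyclic. The three lines form a basis of $\Pic S_{k^s}$, so $\delta=0$. The Hasse principle follows from (C1).

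\subsection{Degree \texorpdfstring{$6$}{6}}\label{sec:6}
Let $e\neq 3$ be odd, and suppose that $S$ has $e$-curves everywhere locally. By (C1) and (C3), each element of $\Gamma$ fixes a line. So $\Gamma$ contains no non-trivial rotation of the hexagon of lines, and is cyclic. Applying (C1) and (C3) again, we find an $e$-curve over $k$.

There are two $3$-classes, with sum $-K$. Local solubility makes both invariant. Their obstructions are opposite, hence vanish at the same places, and the Hasse principle holds.

Let now $e=2m+2$. We treat degrees $6$ and $4$ together. Take $X,a,b$ from \S\ref{sec:8}, and a separable quadratic extension $L/k$ splitting $a$ and $b$. Then $X_L\cong\PP^1\times\PP^1$. Blowing up one or two general closed points with residue field $L$ gives del Pezzo surfaces of degrees $6$ and $4$.

The first of these has the three invariant $2$-classes $f_1,f_2$ and $f_3=-K-f_1-f_2$, with obstructions $a,b$ and $a+b$. For either parity of $m$, both $a$ and $b$ occur as obstructions of $e$-classes $f_i+mf_j$ with $i\neq j$. So both surfaces have $e$-curves everywhere locally.

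A curve over $k$ on either surface has class $D=xf_1+yf_2-\sum n_iE_i$, where the $E_i$ are the exceptional divisors over $k$. As $xa+yb=0$, the integers $x$ and $y$ are even. Therefore
$$D^2+K\cdot D=2xy-2x-2y-2\sum n_i(n_i-1)\equiv 0\pmod 4.$$
For an $e$-curve this number is $-2$. So both surfaces are counter-examples.

\subsection{Degree \texorpdfstring{$5$}{5}}
The group $W(\bE_4)\cong S_5$ permutes the five linearly independent classes $f_1,\ldots,f_4$ and $f_5=-K-h$. The lines are the classes $-K-f_i-f_j$. By Lemma~\ref{lem:classes}, the other classes are
$$f_i+mf_j,\qquad -K-f_i+mf_j,\qquad 2(-K-f_i)\qquad(i\neq j).$$
Hence a subgroup of $S_5$ fixes an $e$-class if and only if it
\begin{itemize}
\item stabilises a two-element set, when $e=1,4$;
\item has a fixed point, when $e=2,3,6$;
\item has two fixed points, for all other $e$.
\end{itemize}
In the first case (C2) applies to $\langle(12)(34),(13)(24)\rangle$. In the second it applies to
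$$\Delta=\langle(123),(12)(45)\rangle.$$
In the third, a group whose elements each have at least two fixed points has at least three orbits, by the orbit counting formula. Their lengths are not $2,2,1$, as it contains no double transposition. So it has two fixed points $i,j$. The class $\delta(f_i)=-\delta(-K-f_i)$ is killed by $2$ and $3$, and likewise for $j$. Thus the Hasse principle holds.

\subsection{Degree \texorpdfstring{$4$}{4}}
Even $e$ were treated in \S\ref{sec:6}. For odd $e\geq 5$, let $\Delta$ permute $l_1,\ldots,l_5$. Each of its elements fixes some $h+mf_i$. But $\Delta$ fixes none of the ten $2$-classes $f_i$ and $-K-f_i$, hence no $e$-class by (C3). So (C2) applies.

For $e=1$ we use a group-theoretic form of the argument in \cite[\S5]{JL15}. The group $W(\bD_5)=M\rtimes S_5$ acts on the $16$ lines as it acts affinely on $M$, the subspace of vectors of even weight in $\FF_2^5$. The action of $\Gamma$ defines a class in $H^1(\Gamma,M)$, whose restriction to a subgroup vanishes exactly when that subgroup fixes a line. As $M$ is a direct summand of $\FF_2^5$, Shapiro's lemma gives an injection
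$$H^1(\Gamma,M)\hookrightarrow\bigoplus_{i=1}^5\Hom(\Gamma_i,\FF_2),$$
where $\Gamma_i$ is the stabiliser of the $i$-th coordinate. A class vanishing on all cyclic subgroups is therefore zero, so the Hasse principle holds.

The $3$-classes are the classes $-K-l$ with $l$ a line. Hence $3$-curves exist over $k$ or $k_v$ exactly when lines do, and the Hasse principle holds for $e=3$ as well.

\subsection{Degrees \texorpdfstring{$3$, $2$ and $1$}{3, 2 and 1}}
First let $d=3$ and $e\leq 2$. The $2$-classes are the classes $-K-l$ with $l$ a line, so we need only one solvable admissible group. We take the dihedral group of \cite[\S3.8]{JL15}, generated by $(12345)$ and $(25)(34)s_\beta$, where $\beta=2h-\sum l_i$. The first generator fixes just the lines $l_6$ and $l_6+\beta$. The second exchanges these and fixes $h-l_1-l_6$. So (C2) applies.

In all other cases, there is a set $I$ of pairwise orthogonal roots such that no $e$-class is orthogonal to all of $I$. For $d\leq 2$, take $r$ such roots. A class orthogonal to them is a multiple of $K$, so is not an $e$-class. For $d=3$ and $e\geq 3$, take four such roots. By Lemma~\ref{lem:classes}, the roots orthogonal to an $e$-class form a system $\bA_5$, $\bA_4+\bA_1$ or $\bA_4$, none of which contains four orthogonal roots.

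Replace $I$ by a minimal subset with this property. Any pair of orthogonal roots in $\bE_6$, $\bE_7$ or $\bE_8$ is conjugate to $l_3-l_4,\ l_5-l_6$. This pair is orthogonal to $l_1$ and to every class listed in Lemma~\ref{lem:classes}. Hence $\#I\geq 3$, and we may partition $I$ into non-empty sets $I_1,I_2,I_3$. Put
$$\gamma_j=\prod_{\alpha\in I\setminus I_j}s_\alpha,\qquad j=1,2,3.$$
Then $\{1,\gamma_1,\gamma_2,\gamma_3\}$ is a Klein four group. The classes fixed by $\gamma_j$ are those orthogonal to $I\setminus I_j$, and these include an $e$-class by minimality. The classes fixed by the whole group are orthogonal to $I$, so include none. By (C2) we obtain a counter-example.

This completes the proof of Theorem~\ref{thm:curves}. \qed

\end{document}
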